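\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace,booktabs,titlesec}
\usepackage[round]{natbib}
\titlelabel{\thetitle.\quad}
\titleformat*{\section}{\bfseries\Large\centering}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\title{\bf Sharp Probabilities of Causation\\ with Multiple Treatments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilities of causation describe how one individual would respond to several treatments, and they underlie attribution and personalized decisions. With a binary treatment and a binary outcome, Tian and Pearl found their sharp bounds given experimental and observational data. With more treatments or outcome values, closed-form bounds have been proposed, and their sharpness has been conjectured. In this article, we derive sharp closed-form bounds for any number of treatments, any real outcome and any factual evidence, thereby proving the conjectured formula for the probability of necessity and sufficiency. We also characterize every possible distribution of the number of treatments to which an individual would respond. For experimental data, we then determine the joint identified set of the probabilities that each treatment is the best one for an individual. It is the base polytope of an explicit submodular function, which yields a closed-form maximin treatment rule. In contrast, deciding whether a full table of rank probabilities is compatible with the experiment is NP-hard, even when each potential outcome takes at most two values.
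\end{abstract}

\onehalfspacing

\section{Introduction}

Many causal questions concern the outcomes of the same individual under different treatments. A court may ask whether an injury would have occurred without an exposure \citep{RG1989}. A physician may ask how many patients are made worse off by a drug that helps on average \citep{Kallus2022}. A firm may look for the customers who buy if and only if they receive an offer \citep{LP2019}. The corresponding quantities are known as probabilities of causation \citep{Pearl1999}. They are generally unidentifiable, since only one potential outcome is seen for each individual. For a binary treatment and a binary outcome, \citet{TP2000} derived their sharp bounds, and showed that even confounded observational data can narrow the bounds obtained from an experiment.

Most applications involve more than two treatments or outcome values. Sharp bounds can then be computed by linear programming \citep{BP1994}, but the number of variables is exponential in the number of treatments. \citet{LP2024} therefore developed recursive bounds, and \citet{SWL2025} obtained closed-form bounds for a representative family of probabilities of causation. In the latest version of that work known to us, sharpness is checked numerically in low dimensions and conjectured in general. The difficulty is that several treatments impose restrictions which no pair of them reveals. In the example of Section~\ref{sec:example}, at most 40\% of patients can respond to both drugs of any given pair, but at most 30\% can respond to all three drugs.

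In this article, we aim to give exact identification results for any number of treatments. We make three contributions. First, we derive the identified interval for the probability of any conjunction of counterfactual statements together with any factual evidence. This covers the whole family of \citet{SWL2025}, and it allows continuous outcomes. Second, we go beyond conjunctions and characterize all possible joint distributions of the observed data and the number of untried treatments that would have succeeded. Third, we study which treatment is best for an individual. We find the joint identified set of these probabilities and the rule that maximizes the guaranteed chance of assigning the best treatment. We also show that the corresponding problem for all ranks is NP-hard.

Our work belongs to the literature on the joint distribution of potential outcomes. Recent papers narrow the possibilities through monotonicity \citep{HKT2026} or other support restrictions \citep{KI2026}; we impose neither. The closest work on the best treatment is by \citet{KT2025}, who introduced its probability as a decision criterion and bounded it one treatment at a time. With two treatments, that question reduces to the bounds of \citet{Makarov1982} and \citet{Ru1982}, applied to treatment effects by \citet{FP2010}.

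The proofs are elementary and build on classical ideas. The lower bound uses the supply and demand theorem of \citet{Gale1957}. The counting result is a probabilistic counterpart of the theorem of \citet{Fulkerson1960} on zero-one matrices with zero diagonal. The coupling for the best treatment follows the constructions used for competing risks by \citet{Peterson1976} and \citet{BM1997}. In their problem the law of the first failure and its cause is given and the marginals are unknown; here the roles are reversed.

Section~\ref{sec:setup} introduces the problem. Section~\ref{sec:poc} presents the sharp bounds and the counting result. Section~\ref{sec:best} treats the best treatment. Section~\ref{sec:example} gives numerical examples, and Section~\ref{sec:end} concludes. All proofs are in the Supplementary Material.

\section{Setup}\label{sec:setup}

\subsection{Notation}

There are $K\ge2$ treatments, indexed by $[K]=\{1,\dots,K\}$. An individual has real potential outcomes $Y(1),\dots,Y(K)$; categorical outcomes are coded as numbers. Outside an experiment, the individual takes treatment $A\in[K]$ and has outcome $Y=Y(A)$. The dependence between $A$ and the potential outcomes is unrestricted. We write $x_+=\max\{x,0\}$.

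An experiment identifies the law $Q_k$ of each $Y(k)$. An observational study of the same population identifies the law of $(A,Y)$, or equivalently the measures $O_k(\cdot)=\P(A=k,Y\in\cdot)$. A joint law of $\{A,Y(1),\dots,Y(K)\}$ that reproduces both is called a \emph{compatible model}. Each compatible model comes from a structural causal model, obtained by taking the whole vector as the exogenous variable. We maintain the following assumption, without which no compatible model exists.

\begin{assumption}\label{as:comp}
For each $k\in[K]$, $R_k:=Q_k-O_k$ is a nonnegative measure.
\end{assumption}

In every compatible model, $R_k(\cdot)=\P(A\ne k,Y(k)\in\cdot)$. The \emph{identified set} of a quantity is the set of its values over all compatible models.

\subsection{Problem Description}

Fix a set $\K\subseteq[K]$ of $m\ge1$ treatments and a Borel set $B_k$ for each $k\in\K$. We say that treatment $k$ \emph{succeeds} if $Y(k)\in B_k$, and we put $B_k=\R$ for $k\notin\K$. Let $\mathcal E$ be an event determined by $(A,Y)$, representing factual evidence. Our first target is
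\[
\theta=\P\{Y(k)\in B_k\text{ for all }k\in\K,\ \mathcal E\}.
\]
When $\mathcal E$ is the sure event and the sets $B_k$, $k\in\K$, are singletons, $\theta$ is the multivalued probability of necessity and sufficiency. The other members of the family of \citet{SWL2025} take $\mathcal E$ to be $\{A=a\}$, $\{Y=y\}$ or $\{A=a,Y=y\}$. Conditional versions follow on dividing by the identified number $\P(\mathcal E)$.

The bounds depend on the data through
\begin{align*}
e_k&=\P(A=k,\ Y\in B_k,\ \mathcal E),& e&=\textstyle\sum_{k=1}^K e_k,\\
s_k&=R_k(B_k),\qquad f_k=R_k(\R\setminus B_k),& f&=\textstyle\sum_{k=1}^K f_k.
\end{align*}
Here $e_k$ is the proportion who took treatment $k$ and whose observed data do not exclude the target event. The numbers $s_k$ and $f_k$ are the proportions who did not take treatment $k$ and for whom it would have succeeded or failed, respectively. Note that $f_k=0$ for $k\notin\K$.

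\begin{remark}[Two treatments are special]
If $K=2$, then $R_1$ gives the law of $Y(1)$ among those who took treatment 2, and conversely. Both marginals are thus known within each observed treatment group, and the Fr\'echet bounds can be applied group by group. If $K\ge3$, the data do not say how $R_k$ is divided among the other groups, so the groups must be treated jointly.
\end{remark}

\section{Sharp Bounds on Probabilities of Causation}\label{sec:poc}

\subsection{The Identified Interval}

An individual in the target event needs a success from every untried treatment in $\K$. The supply of successes therefore limits $\theta$ from above. One failure is enough to exclude an individual, so the supply of failures limits $\theta$ from below. The following theorem shows that these two considerations give all the restrictions.

\begin{theorem}[Sharp Bounds]\label{thm:main}
Under Assumption~\ref{as:comp}, the identified set of $\theta$ is $[\theta_L,\theta_U]$, where
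\begin{align}
\theta_L&=\max\Big\{0,\ e-f,\ \max_{k\in\K}\,(e_k-f+f_k)\Big\},\label{eq:L}\\
\theta_U&=\min\Big\{e,\ \min_{k\in\K}\,(e_k+s_k),\ \min_{J\subseteq\K,\,|J|\ge2}\frac{\sum_{k\in J}s_k}{|J|-1}\Big\}.\label{eq:U}
\end{align}
The last term of \eqref{eq:U} is omitted if $m=1$.
\end{theorem}

For each size of $J$, the minimum in \eqref{eq:U} is reached at the smallest values of $s_k$. Both endpoints can therefore be computed with $O(K\log K)$ arithmetic operations. Without factual evidence, the theorem takes the following form.

\begin{corollary}[Necessity and Sufficiency]\label{cor:pns}
Let $\mu_k=\P\{Y(k)=y_k\}$, $o_k=\P(A=k,Y=y_k)$ and $\pi_k=\P(A=k)$. The sharp lower and upper bounds on $\P\{Y(1)=y_1,\dots,Y(m)=y_m\}$ are
\begin{gather*}
\max\Big\{0,\ \sum_{k\le m}\mu_k-m+1,\ \max_{k\le m}\Big[o_k+\sum_{j\le m,\,j\ne k}(\mu_j+\pi_j-o_j)-m+1\Big]\Big\},\\
\min\Big\{\sum_{k\le m}o_k+\sum_{k>m}\pi_k,\ \min_{k\le m}\mu_k,\ \min_{J\subseteq[m],\,|J|\ge2}\frac{\sum_{k\in J}(\mu_k-o_k)}{|J|-1}\Big\}.
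\end{gather*}
\end{corollary}

These expressions and their validity are due to \citet{SWL2025}. Corollary~\ref{cor:pns} establishes their sharpness in every dimension. For $K=m=2$ and a binary outcome, they are the bounds of \citet{TP2000}.

\subsection{The Number of Successful Treatments}

One may also ask whether most, rather than all, of the alternatives would have helped. Such questions concern
\[
N=\sum_{k\in\K\setminus\{A\}}\I\{Y(k)\in B_k\},
\]
the number of untried treatments in $\K$ that would have succeeded. The next theorem determines every possible joint law of $N$ and the observed data.

\begin{theorem}[Counting Successes]\label{thm:count}
Suppose Assumption~\ref{as:comp} holds. Consider a law of $(A,Y,N)$ under which $(A,Y)$ has the observational law and $N$ is an integer with $0\le N\le|\K\setminus\{A\}|$. It arises from a compatible model if and only if $\E(N)=\sum_{k\in\K}s_k$ and, for $r=1,\dots,m-1$,
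\begin{equation}\label{eq:count}
\max_{J\subseteq\K,\,|J|=r}\ \sum_{k\in J}\big\{s_k+\P(A=k,\ N\ge r)\big\}\le\E\{\min(N,r)\}.
\end{equation}
\end{theorem}

The sum of the $r$ largest of $x_1,\dots,x_m$ equals $\min_{u\in\R}\{ru+\sum_k(x_k-u)_+\}$. Hence \eqref{eq:count} can be written with $O(m^2)$ linear constraints in total. Sharp bounds on the mean of any function of $\{A,\I(Y\in B_A),\I(\mathcal E),N\}$ are then the values of a linear program with $O(K^2)$ variables and constraints.

\section{The Individually Best Treatment}\label{sec:best}

\subsection{The Joint Identified Set}

In this section only the experiment is available, and larger outcomes are better. Write
\[
F_k(t)=\P\{Y(k)\le t\},\qquad S_k(t)=1-F_k(t),\qquad H(t)=\min_{k\in[K]}F_k(t).
\]
Let $Z$ be the best treatment for an individual, so that $Y(Z)=\max_kY(k)$. Ties may be resolved in any way, for example by unmeasured preferences. Let $\mathcal P$ be the set of all vectors $p$ with $p_k=\P(Z=k)$, over all such joint laws with marginals $F_1,\dots,F_K$.

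If $Z\in J$, then either some treatment in $J$ has an outcome above $t$, or every outcome is at most $t$. This motivates the set function
\begin{equation}\label{eq:rho}
\rho(J)=\inf_{t\in\R}\Big\{H(t)+\sum_{k\in J}S_k(t)\Big\},\qquad J\subseteq[K].
\end{equation}

\begin{theorem}[Best Treatment]\label{thm:best}
(a) For a probability vector $p$, the following are equivalent:
\begin{itemize}
\item[(i)] $p\in\mathcal P$;
\item[(ii)] $\sum_{k\in J}p_k\le\rho(J)$ for all $J\subseteq[K]$;
\item[(iii)] $\sum_{k=1}^K\{p_k-S_k(t)\}_+\le H(t)$ for all $t\in\R$.
\end{itemize}

(b) The function $\rho$ is nondecreasing and submodular, with $\rho(\emptyset)=0$ and $\rho([K])=1$. Thus $\mathcal P$ is its base polytope, and the identified set of $\P(Z\in J)$ is $[1-\rho(J^c),\rho(J)]$.
\end{theorem}

In particular, the sharp bounds for a single treatment are
\[
\sup_t\Big\{S_k(t)-\sum_{j\ne k}S_j(t)\Big\}_+\ \le\ \P(Z=k)\ \le\ 1-\max_j\sup_t\{F_k(t)-F_j(t)\}.
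\]
For finitely many outcome values, a fixed priority rule for ties is covered as well: add a sufficiently small, distinct constant to each $Y(k)$ and apply the theorem.

\subsection{A Maximin Treatment Rule}

Suppose treatment $k$ is assigned with probability $w_k$, independently of the potential outcomes and $Z$. The chance of assigning the best treatment is $\sum_kw_kp_k$. A cautious decision maker seeks
\[
v^*=\max_w\ \min_{p\in\mathcal P}\ \sum_{k=1}^Kw_kp_k,
\]
where $w$ ranges over probability vectors. Let $S_{(1)}(t)\ge\dots\ge S_{(K)}(t)$ be the ordered values of $S_1(t),\dots,S_K(t)$.

\begin{theorem}[Maximin Rule]\label{thm:rule}
We have
\begin{equation}\label{eq:value}
v^*=\max_{J\ne\emptyset}\frac{1-\rho(J^c)}{|J|}=\max_{1\le r\le K}\ \sup_{t\in\R}\ \frac{S_{(1)}(t)-\sum_{j>r}S_{(j)}(t)}{r}.
\end{equation}
Uniform randomization over any maximizing set $J$ attains $v^*$.
\end{theorem}

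Thus unequal randomization is never needed, however different the marginals are.

\subsection{Full Tables of Rank Probabilities}

It is natural to seek a similar description of the whole matrix $T$, where $T_{kr}$ is the probability that $Y(k)$ is the $r$th largest potential outcome. The following theorem rules out an efficiently checkable one, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}[Hardness]\label{thm:hard}
Given rational marginals $F_1,\dots,F_K$ and a rational matrix $T$, it is NP-hard to decide whether some joint law with these marginals has rank probabilities $T$. This holds even if the supports are pairwise disjoint and have at most two points each.
\end{theorem}

\section{Numerical Illustration}\label{sec:example}

\noindent{\bf Responding to several drugs.} Each of three drugs cures 50\% of patients in a trial. In routine care, each is taken by one third of patients and cures 90\% of those who take it. Then $e_k=3/10$, $s_k=1/5$ and $f_k=7/15$.

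With $m=2$, Theorem~\ref{thm:main} bounds the proportion cured by both drugs of a pair by $0.4$. With $m=3$, the set $J=[3]$ lowers the bound to $0.6/2=0.3$.

A patient cured by at least two drugs has $N\ge1$, so the proportion of such patients is at most $\E(N)=0.6$. By Theorem~\ref{thm:count}, this is attained by setting $N=1$ for a mass $0.2$ of cured patients in each group and $N=0$ otherwise. The lower bound $0.25$, which follows from the mean number of cures being $1.5$, is also attained. To see this, set $N=1$ for all uncured patients, $N=2$ for a mass $1/12$ of cured patients in each group, and $N=0$ otherwise. Table~\ref{tab} collects the results.

\begin{table}[h]
\centering
\caption{Identified intervals in the example with three drugs.}\label{tab}
\begin{tabular}{lcc}
\toprule
Event & Trial only & Trial and routine care\\
\midrule
Cured by all three drugs & $[0,\,0.50]$ & $[0,\,0.30]$\\
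Cured by at least two drugs & $[0.25,\,0.75]$ & $[0.25,\,0.60]$\\
\bottomrule
\end{tabular}
\end{table}

\noindent{\bf Choosing among four treatments.} Let $Y(1)$ and $Y(2)$ be uniform on $[0.8,1.8]$, and let $Y(3)$ and $Y(4)$ be uniform on $[0,1]$. The separate sharp intervals are $[0,1]$ for $p_1,p_2$ and $[0,0.2]$ for $p_3,p_4$. They contain the vector $(0.3,0.3,0.2,0.2)$, which is nevertheless impossible because $\rho(\{3,4\})=0.2$. Every fixed treatment has guarantee zero. By Theorem~\ref{thm:rule}, a fair coin between treatments 1 and 2 has the optimal guarantee $0.4$.

\section{Conclusion}\label{sec:end}

We have derived sharp bounds on probabilities of causation for any number of treatments. We have also characterized the number of successful treatments and the probabilities of being individually best. With a discrete covariate recorded in both studies, the bounds can be applied within strata and averaged. They remain sharp, because the attaining models can be chosen separately in each stratum.

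Our results concern identification at the population level. The endpoints are maxima and minima of estimable quantities, and confidence intervals must account for this nonsmoothness. Another direction is to incorporate observational data into the results of Section~\ref{sec:best}.

\begin{thebibliography}{99}\small
\bibitem[Balke and Pearl(1994)]{BP1994} Balke, A. and Pearl, J. (1994). Counterfactual probabilities: computational methods, bounds and applications. \emph{Proceedings of UAI}.
\bibitem[Bedford and Meilijson(1997)]{BM1997} Bedford, T. and Meilijson, I. (1997). A characterization of marginal distributions of (possibly dependent) lifetime variables which right censor each other. \emph{Annals of Statistics}, 25.
\bibitem[Edmonds(1970)]{Edmonds1970} Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}. Gordon and Breach.
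\bibitem[Fan and Park(2010)]{FP2010} Fan, Y. and Park, S. S. (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. \emph{Econometric Theory}, 26.
\bibitem[Fulkerson(1960)]{Fulkerson1960} Fulkerson, D. R. (1960). Zero-one matrices with zero trace. \emph{Pacific Journal of Mathematics}, 10.
\bibitem[Gale(1957)]{Gale1957} Gale, D. (1957). A theorem on flows in networks. \emph{Pacific Journal of Mathematics}, 7.
\bibitem[Hashimoto et~al.(2026)]{HKT2026} Hashimoto, N., Kawakami, Y. and Tian, J. (2026). Bounds and identification of joint probabilities of potential outcomes and observed variables under monotonicity assumptions. arXiv:2602.18762.
\bibitem[Kallus(2022)]{Kallus2022} Kallus, N. (2022). What's the harm? Sharp bounds on the fraction negatively affected by treatment. \emph{Advances in Neural Information Processing Systems}, 35.
\bibitem[Kawakami and Tian(2025)]{KT2025} Kawakami, Y. and Tian, J. (2025). Potential outcome rankings for counterfactual decision making. arXiv preprint.
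\bibitem[Koch and Imai(2026)]{KI2026} Koch, B. and Imai, K. (2026). A general framework for identifying the joint potential outcome distribution through support restrictions. arXiv:2611.31900.
\bibitem[Li and Pearl(2019)]{LP2019} Li, A. and Pearl, J. (2019). Unit selection based on counterfactual logic. \emph{Proceedings of IJCAI}.
\bibitem[Li and Pearl(2024)]{LP2024} Li, A. and Pearl, J. (2024). Probabilities of causation with nonbinary treatment and effect. \emph{Proceedings of AAAI}.
\bibitem[Lund and Yannakakis(1994)]{LY1994} Lund, C. and Yannakakis, M. (1994). On the hardness of approximating minimization problems. \emph{Journal of the ACM}, 41.
\bibitem[Makarov(1982)]{Makarov1982} Makarov, G. D. (1982). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. \emph{Theory of Probability and Its Applications}, 26.
\bibitem[Pearl(1999)]{Pearl1999} Pearl, J. (1999). Probabilities of causation: three counterfactual interpretations and their identification. \emph{Synthese}, 121.
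\bibitem[Peterson(1976)]{Peterson1976} Peterson, A. V. (1976). Bounds for a joint distribution function with fixed sub-distribution functions: application to competing risks. \emph{Proceedings of the National Academy of Sciences}, 73.
\bibitem[Robins and Greenland(1989)]{RG1989} Robins, J. and Greenland, S. (1989). The probability of causation under a stochastic model for individual risk. \emph{Biometrics}, 45.
\bibitem[R\"uschendorf(1982)]{Ru1982} R\"uschendorf, L. (1982). Random variables with maximum sums. \emph{Advances in Applied Probability}, 14.
\bibitem[Shu et~al.(2025)]{SWL2025} Shu, X., Wang, S. and Li, A. (2025). Identification of probabilities of causation: from recursive to closed-form bounds. arXiv:2505.15274, revised version.
\bibitem[Tian and Pearl(2000)]{TP2000} Tian, J. and Pearl, J. (2000). Probabilities of causation: bounds and identification. \emph{Annals of Mathematics and Artificial Intelligence}, 28.
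\end{thebibliography}

\newpage
\begin{center}\bf\Large Supplementary Material\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Technical Proofs}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:pns}}

We work on an atomless probability space carrying $(A,Y)$ with the observational law. Every event then has subevents of any smaller probability. Two lemmas will be used.

\begin{lemma}\label{lem:fill}
For $k\in\K$, let $D_k\subseteq\{A\ne k\}$ be an event with $\P(D_k)=s_k$. On an extension of the space there is a compatible model in which $D_k=\{A\ne k,\ Y(k)\in B_k\}$ almost surely, for every $k\in\K$.
\end{lemma}

\begin{proof}
For $k\notin\K$ put $D_k=\{A\ne k\}$. For each $k\in[K]$, set $Y(k)=Y$ on $\{A=k\}$. On $D_k$, draw $Y(k)$ from the normalized restriction of $R_k$ to $B_k$. The remaining event has probability $f_k$; on it, draw $Y(k)$ from the normalized restriction of $R_k$ to $\R\setminus B_k$. Null events are ignored. The law of $Y(k)$ is $O_k+R_k=Q_k$, and $Y(A)=Y$.
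\end{proof}

\begin{lemma}\label{lem:flow}
Let $d_1,\dots,d_K\ge0$ satisfy $\sum_kd_k\le f$ and $d_k\le f-f_k$ for all $k$. There are numbers $\phi_{jk}\ge0$, $j\ne k$, with $\sum_{j\ne k}\phi_{jk}=d_k$ for every $k$ and $\sum_{k\ne j}\phi_{jk}\le f_j$ for every $j$.
\end{lemma}

\begin{proof}
In a bipartite network with uncapacitated edges, all demands can be met if and only if the demand of every set is at most the total supply of its neighbors \citep{Gale1957}. Join supply $f_j$ to demand $d_k$ when $j\ne k$. The neighbors of $\{k\}$ have supply $f-f_k$. The neighbors of any set with at least two elements have supply $f$. The hypotheses therefore give the required condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be the target event and $E_k=\{A=k,Y\in B_k\}\cap\mathcal E$. The events $E_k$ are disjoint, have probabilities $e_k$, and cover $W$.

\emph{Step 1 (validity).} Take a compatible model and put $z_k=\P(W,A=k)$. Then $z_k\le e_k$ and $\sum_kz_k=\theta$, so $\theta\le e$. For $k\in\K$ we have $\theta-z_k\le s_k$, and hence $\theta\le e_k+s_k$. Summing over $k\in J\subseteq\K$ gives
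\[
(|J|-1)\theta\le|J|\theta-\sum_{k\in J}z_k\le\sum_{k\in J}s_k.
\]
Thus $\theta\le\theta_U$.

On $E_k\setminus W$, some treatment $j\ne k$ fails. Therefore
\[
E_k\setminus W\subseteq\bigcup_{j\ne k}\{A\ne j,\ Y(j)\notin B_j\}.
\]
This gives $e_k-\theta\le f-f_k$. Taking the union over $k$ gives $e-\theta\le f$. Thus $\theta\ge\theta_L$.

\emph{Step 2 (attaining $\theta_U$).} Put $l_k=(\theta_U-s_k)_+$ for $k\in\K$ and $l_k=0$ otherwise. By \eqref{eq:U}, $l_k\le e_k$. Let $J=\{k:l_k>0\}$. If $|J|\le1$, then clearly $\sum_kl_k\le\theta_U$. If $|J|\ge2$, the last term of \eqref{eq:U} gives
\[
\sum_kl_k=|J|\theta_U-\sum_{k\in J}s_k\le\theta_U.
\]
Since also $\theta_U\le e$, there are $z_k\in[l_k,e_k]$ with $\sum_kz_k=\theta_U$.

Choose $C_k\subseteq E_k$ with $\P(C_k)=z_k$, and let $C=\bigcup_kC_k$. For $k\in\K$,
\[
\P(C,\ A\ne k)=\theta_U-z_k\le s_k\le\P(A\ne k).
\]
We can thus enlarge $C\cap\{A\ne k\}$ to an event $D_k\subseteq\{A\ne k\}$ of probability $s_k$. In the model of Lemma~\ref{lem:fill}, $C\subseteq W$ almost surely. Hence $\theta\ge\theta_U$, and equality follows from Step 1.

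\emph{Step 3 (attaining $\theta_L$).} Now put $l_k=(e_k-f+f_k)_+$ for all $k\in[K]$. Then $l_k\le e_k$. Also $l_k\le\theta_L$: for $k\in\K$ this is \eqref{eq:L}, and for $k\notin\K$ it follows from $e_k-f\le e-f$. If $J=\{k:l_k>0\}$ has at least two elements, then
\[
\sum_kl_k\le e-|J|f+f\le e-f\le\theta_L.
\]
In all cases $\sum_kl_k\le\theta_L\le e$. There are therefore $z_k\in[l_k,e_k]$ with $\sum_kz_k=\theta_L$.

The numbers $d_k=e_k-z_k$ satisfy the hypotheses of Lemma~\ref{lem:flow}. With $\phi_{jk}$ from that lemma, choose pairwise disjoint events $C_{jk}\subseteq E_k$, $j\ne k$, with $\P(C_{jk})=\phi_{jk}$. For each $j$, the event $\bigcup_{k\ne j}C_{jk}$ lies in $\{A\ne j\}$ and has probability at most $f_j$. In particular it is null for $j\notin\K$. For $j\in\K$, enlarge it within $\{A\ne j\}$ to probability $f_j$, and let $D_j$ be the rest of $\{A\ne j\}$. Then $\P(D_j)=s_j$.

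In the model of Lemma~\ref{lem:fill}, treatment $j$ fails on every $C_{jk}$. Hence $\theta\le e-\sum_kd_k=\theta_L$, and equality follows from Step 1.

Finally, mixtures of compatible models are compatible, and $\theta$ is linear in the model. Every point of $[\theta_L,\theta_U]$ is therefore attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pns}]
Take $\K=[m]$ and $B_k=\{y_k\}$ for $k\le m$, with no evidence. For $k\le m$ we have $e_k=o_k$, $s_k=\mu_k-o_k$ and $f_k=1-(\mu_k+\pi_k-o_k)$. For $k>m$ we have $e_k=\pi_k$ and $f_k=0$. Since $\sum_k\pi_k=1$, it follows that $e-f=\sum_{k\le m}\mu_k-m+1$. Substitution in \eqref{eq:L} and \eqref{eq:U} gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

\begin{proof}
For $J\subseteq\K$, let $b(J)=\E\{\min(N,|J\setminus\{A\}|)\}$. If $|J|=r\ge1$, then
\[
\min(N,|J\setminus\{A\}|)=\min(N,r)-\I(A\in J,\ N\ge r).
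\]
Also $b(\K)=\E(N)$. The conditions of the theorem are thus equivalent to
\begin{equation}\label{eq:b}
\sum_{k\in J}s_k\le b(J)\quad\text{for all }J\subseteq\K,\quad\text{with equality for }J=\K.
\end{equation}

In a compatible model, the number of untried successful treatments in $J$ is at most $\min(N,|J\setminus\{A\}|)$, with equality for $J=\K$. Taking expectations proves necessity.

For sufficiency, fix the proposed law of $(A,Y,N)$. Consider all ways of drawing a random set $\Gamma\subseteq\K\setminus\{A\}$ with $|\Gamma|=N$, by a rule depending on $(A,N)$. The resulting vectors $\{\P(k\in\Gamma)\}_{k\in\K}$ form a nonempty compact convex set $\mathcal C$. We claim that it contains $s=(s_k)_{k\in\K}$.

Let $c\in\R^{\K}$, and relabel so that $\K=[m]$ and $c_1\ge\dots\ge c_m$. Let $\Gamma$ consist of the first $N$ elements of $[m]\setminus\{A\}$, and let $x\in\mathcal C$ be its vector. Then $\sum_{k\le r}x_k=b([r])$ for every $r$. Summation by parts and \eqref{eq:b} give
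\[
c^\top(x-s)=\sum_{r=1}^{m-1}(c_r-c_{r+1})\Big\{b([r])-\sum_{k\le r}s_k\Big\}\ge0.
\]
No hyperplane strictly separates $s$ from $\mathcal C$, so $s\in\mathcal C$.

Take a random set $\Gamma$ with vector $s$, and apply Lemma~\ref{lem:fill} to $D_k=\{k\in\Gamma\}$. The resulting model has the proposed law of $(A,Y,N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:best}}

We recall two facts from \citet{Edmonds1970}.

\begin{lemma}[Edmonds]\label{lem:ed}
Let $\rho$ be nondecreasing and submodular on subsets of $[K]$, with $\rho(\emptyset)=0$. Let $\mathcal Q=\{x\ge0:\sum_{k\in J}x_k\le\rho(J)\text{ for all }J\}$.

(a) For every ordering $k_1,\dots,k_K$, the vector with $x_{k_i}=\rho(\{k_1,\dots,k_i\})-\rho(\{k_1,\dots,k_{i-1}\})$ belongs to $\mathcal Q$.

(b) For $c\ge0$, the maximum of $\sum_kx_k$ over $x\in\mathcal Q$ with all $x_k\le c$ equals $\min_J\{\rho(J^c)+c|J|\}$.
\end{lemma}

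\begin{proof}[Proof of Theorem~\ref{thm:best}]
We first prove (a). For every $J$, $j$ and $t$,
\[
\{Z\in J\}\subseteq\{Y(j)\le t\}\cup\bigcup_{k\in J}\{Y(k)>t\}.
\]
Hence (i) implies (ii). For fixed $t$, the maximum of $\sum_{k\in J}\{p_k-S_k(t)\}$ over $J$ is the left side of (iii). Hence (ii) and (iii) are equivalent.

Assume (iii). Split each marginal into an upper part of mass $p_k$ and a lower part of mass $1-p_k$:
\[
G_k(t)=\{p_k-S_k(t)\}_+,\qquad L_k(t)=\min\{F_k(t),1-p_k\},\qquad F_k=G_k+L_k.
\]
As $\sum_kp_k=1$, there is a random pair $(Z,M)$ with $\P(Z=k,M\le t)=G_k(t)$. By (iii),
\[
\P(Z\ne k,\ M\le t)=\sum_jG_j(t)-G_k(t)\le F_k(t)-G_k(t)=L_k(t).
\]
If $p_k<1$, the law of $M$ given $Z\ne k$ thus stochastically dominates the distribution $L_k/(1-p_k)$. The quantile coupling provides a Markov kernel $\kappa_k$ that carries the former to the latter, with $\kappa_k(y,\cdot)$ supported on $(-\infty,y]$.

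Set $Y(k)=M$ on $\{Z=k\}$, and draw $Y(k)$ from $\kappa_k(M,\cdot)$ on $\{Z\ne k\}$. Then $Y(k)$ has distribution function $G_k+L_k=F_k$, and $Y(k)\le M=Y(Z)$ for all $k$. This proves (i).

We next prove (b). Monotonicity is clear. Letting $t\to-\infty$ gives $\rho(\emptyset)=0$. We have $H(t)+\sum_kS_k(t)\ge1$, with limit 1 as $t\to\infty$, so $\rho([K])=1$.

Write $g(J,t)$ for the expression inside the infimum in \eqref{eq:rho}. If $t\le t'$, then
\[
g(J,t)+g(J',t')-g(J\cap J',t)-g(J\cup J',t')=\sum_{k\in J\setminus J'}\{S_k(t)-S_k(t')\}\ge0.
\]
The case $t\ge t'$ is symmetric. Taking infima gives $\rho(J)+\rho(J')\ge\rho(J\cap J')+\rho(J\cup J')$.

By (a), $\sum_{k\in J}p_k$ lies in $[1-\rho(J^c),\rho(J)]$ for every $p\in\mathcal P$. The vectors in Lemma~\ref{lem:ed}(a) sum to 1, so they belong to $\mathcal P$. Listing $J$ first attains the upper endpoint, and listing $J^c$ first attains the lower one. Convexity gives the values in between.
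\end{proof}

\subsection{Proof of Theorem~\ref{thm:rule}}

\begin{proof}
Let $c=\max_{J\ne\emptyset}\{1-\rho(J^c)\}/|J|$. By Theorem~\ref{thm:best}(b), uniform randomization over a maximizing $J$ has guarantee $c$. Hence $v^*\ge c$.

Conversely, $\rho(J^c)+c|J|\ge1$ for all $J$, with equality for $J=\emptyset$. Lemma~\ref{lem:ed}(b) and Theorem~\ref{thm:best}(a) give $p\in\mathcal P$ with $p_k\le c$ for every $k$. Against this $p$, no rule obtains more than $c$. Hence $v^*=c$.

Finally, $1-H(t)=S_{(1)}(t)$, so
\[
1-\rho(J^c)=\sup_t\Big\{S_{(1)}(t)-\sum_{k\notin J}S_k(t)\Big\}.
\]
For fixed $t$ and $|J|=r$, the expression in braces is largest when $J$ indexes the $r$ largest values of $S_k(t)$. This gives the second equality in \eqref{eq:value}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
The fractional chromatic number $\chi_f(G)$ of a graph is the least total weight of independent sets that cover each vertex with weight at least one. It is NP-hard to compute \citep{LY1994}. As it is a rational number of polynomial size, deciding whether $\chi_f(G)\le1/q$ for a given rational $q$ is NP-hard too. We may assume that $G$ has no isolated vertices and that $0<q\le1/2$. Subsets of independent sets are independent. Thus $\chi_f(G)\le1/q$ if and only if some random independent set contains each vertex with probability exactly $q$.

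\emph{Step 1 (the marginals).} Call the vertices and edges of $G$ \emph{sites}. Give the sites consecutive intervals on the real line, and split the interval of each site $\sigma$ into two open cells $\sigma^+$ and $\sigma^-$. At every endpoint of a cell, place one treatment with that constant outcome, called a \emph{marker}.

For each vertex $v$ and incident edge $h$, introduce two further treatments:
\begin{itemize}
\item $(v,h,+)$ takes one value in $h^+$ with probability $q$, and one in $v^+$ otherwise;
\item $(v,h,-)$ takes one value in $v^-$ with probability $q$, and one in $h^-$ otherwise.
\end{itemize}
Choose all support points distinct.

\emph{Step 2 (the matrix).} For a vertex set $I$, let $y^I$ be the outcome vector in which both treatments $(v,h,\pm)$ take their first value if $v\in I$, and their second value otherwise. Apart from markers, $y^I$ has exactly $\deg(v)$ outcomes in the interval of each vertex $v$ and exactly two in the interval of each edge. These counts do not depend on $I$.

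Consequently, the markers at the ends of the site intervals have constant ranks. The rank of the middle marker of a vertex $v$ depends only on whether $v\in I$. For an edge $h=\{u,v\}$, the ranks of its middle marker and of the treatments $(u,h,\pm)$ and $(v,h,\pm)$ depend only on $I\cap\{u,v\}$.

Define each row of $T$ from the relevant local information, using the following probabilities. The event $v\in I$ has probability $q$. For an edge $\{u,v\}$, the intersections $\emptyset$, $\{u\}$ and $\{v\}$ have probabilities $1-2q$, $q$ and $q$. This specifies $T$ in polynomial time.

\emph{Step 3 (equivalence).} Let $I$ be a random independent set with all inclusion probabilities $q$. It has the local probabilities of Step 2, so $y^I$ has the required marginals and rank matrix $T$.

Conversely, take any joint law with these marginals and rank matrix. The markers at the ends of the site intervals have constant ranks. The possible ranks of the middle marker of $v$ then force $v^+$ to contain either $0$ or $\deg(v)$ outcomes. Likewise, each cell $h^+$ contains at most one outcome.

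Let $I$ be the set of vertices $v$ for which $v^+$ is empty. For every incident edge $h$, almost surely $v\in I$ if and only if the outcome of $(v,h,+)$ lies in $h^+$. Hence $\P(v\in I)=q$, and no edge has both endpoints in $I$. The required joint law therefore exists if and only if $\chi_f(G)\le1/q$.
\end{proof}

\end{document}
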